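\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\newtheorem*{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\rk}{rk}

\title{On the Modified Xiao Conjecture for Quadratic Twist Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
The modified Xiao conjecture predicts that a non-isotrivial fibration of genus $g$ has relative irregularity at most $g/2+1$. We prove it for the families of double covers $y^2=\varphi\cdot(x-t)$ of an arbitrary fixed curve, over an arbitrary base and in every genus. The bound is sharp for these families. It fails if the relative irregularity is replaced by the rank of the flat unitary part of the Hodge bundle, so the proof needs an arithmetic ingredient. This is a determination of the possible ranks of a quadratic middle convolution with finite monodromy. The conjecture for arbitrary fibrations is not settled here.
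\end{abstract}

\section{Introduction}\label{SectionIntroduction}

Let $f:S\to B$ be a fibration of a smooth complex projective surface over a curve, with general fiber of genus $g\geq 2$. Its relative irregularity $q_f=q(S)-g(B)$ is the dimension of the fixed part of the Jacobians of the fibers. Assume that $f$ is not isotrivial. Xiao proved that $q_f\leq (5g+1)/6$ in general~\cite{XiaoSlope} and that $q_f\leq (g+1)/2$ when $B=\mathbb P^1$~\cite{XiaoPencil}, and he conjectured the second bound for every base. Counterexamples were found by Pirola~\cite{Pirola} in genus $4$, and by Albano and Pirola~\cite{AlbanoPirola} in genus $6$ and $10$. They all have $q_f=g/2+1$. The following corrected form of the conjecture is due to Barja, Gonz\'alez-Alonso and Naranjo~\cite{BGN}.

\begin{prob}[Modified Xiao conjecture]\label{Problem1}
Does every non-isotrivial fibration of genus $g$ satisfy $q_f\leq g/2+1$?
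\end{prob}

In~\cite{BGN} it is shown that $q_f\leq g-c_f$, where $c_f$ is the Clifford index of the general fiber. This gives a positive answer when $c_f$ is maximal. The answer is also positive for hyperelliptic fibrations, by Cai~\cite{Cai}, and the bound of~\cite{BGN} has been improved for plane curves in~\cite{FNP}.

One difficulty of Problem~\ref{Problem1} is that infinitesimal methods tend to bound a larger number, the rank $u_f$ of the flat unitary summand of $f_*\omega_{S/B}$ (see~\cite{GST}). This summand can have infinite monodromy, as Catanese and Dettweiler showed by moving one branch point of a cyclic cover of the line~\cite{CD}. We consider a class of families, also obtained by moving one branch point, in which $u_f$ can exceed the conjectured bound.

\begin{defi}\label{TwistFamily}
Let $D$ be a smooth projective curve of any genus and let $x,\varphi\in\mathbb C(D)^*$, with $x$ nonconstant. The \emph{quadratic twist family} of $(D,x,\varphi)$ is the family of smooth double covers
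\begin{equation}\label{Equation}
C_t\to D,\qquad y^2=\varphi\cdot (x-t).
\end{equation}
A fibration $f:S\to B$ is \emph{of twist type} if, after a finite base change, its generic fiber is $C_t$ for some $(D,x,\varphi)$ and some nonconstant function $t$ on the base.
\end{defi}

These are the double covers of a fixed curve whose branch divisor moves in a linear pencil, with base points allowed. There is no restriction on the genus, gonality or Clifford index of $D$, on the degree or monodromy group of $x$, or on $B$.

The Prym part of $H^1(C_t)$ is a sum of middle convolutions in the sense of Katz~\cite{Katz}. We first determine how large such a summand can be when its monodromy is finite (see Proposition~\ref{PropRanks} for the precise form).

\begin{prop}\label{PropRanksIntroduction}
Let $M$ be an irreducible local system of rank $r$ on an open subset of $\mathbb A^1$, with finite monodromy group and with local monodromy $-1$ at infinity. If its quadratic middle convolution is nonzero and has finite monodromy, then the rank of the convolution is $r/2$ or $r$, with one exception: $r=1$, $M$ has order $6$ and three singular points in $\mathbb A^1$, and the convolution has rank $2$.
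\end{prop}

We combine this with the geometry of special divisors on $D$ to answer Problem~\ref{Problem1} for the whole class.

\begin{thm}\label{MainTheorem}
Every non-isotrivial fibration of twist type and genus $g$ satisfies
\[q_f\leq \frac g2+1.\]
\end{thm}

\begin{cor}
Xiao's original bound $q_f\leq (g+1)/2$ holds for non-isotrivial fibrations of twist type and odd genus.
\end{cor}

Theorem~\ref{MainTheorem} falls short of a full answer to Problem~\ref{Problem1}. The irreducibility of middle convolutions is essential to our proof, and we have no substitute for it when the branch divisor moves in a nonlinear family.

Two classical ideas are used. Testing finiteness of monodromy on all Galois conjugates is familiar from hypergeometric equations~\cite{BeukersHeckman}. Wedging the fixed $1$-forms with a general one is the idea behind Xiao's bound over $\mathbb P^1$ and the adjoint methods of~\cite{Pirola, BGN}.

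Section~\ref{SectionDecomposition} decomposes the cohomology of $C_t$ and reduces Theorem~\ref{MainTheorem} to a numerical inequality. Proposition~\ref{PropRanksIntroduction} is proved in Section~\ref{SectionFinite} and Theorem~\ref{MainTheorem} in Section~\ref{SectionBound}. The examples of Section~\ref{SectionExamples} show that the bound is attained, and that it is false for $u_f$.

\section{A Decomposition}\label{SectionDecomposition}

Fix a non-isotrivial family (\ref{Equation}). Let $h$ be the genus of $D$ and $m$ the degree of $x$. For general $t$, the cover $C_t\to D$ is branched along $P_t=x^{-1}(t)$ and along a finite set $F$ independent of $t$. Put $b=|F|$, so that
\[g=2h-1+\frac{m+b}{2}.\]
A M\"obius transformation of $x$ and $t$ multiplies $x-t$ by a function of $x$ and a function of $t$. After changing $\varphi$, we may therefore assume that $x$ is unramified over $\infty$ and that $\infty\notin x(F)$.

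Let $2p$ be the rank of the largest local subsystem with finite monodromy in the anti-invariant part $H^1(C_t,\mathbb Q)^-$. By the theorem of the fixed part, it becomes a constant variation of Hodge structure after a finite base change. Any fibration with fibers $C_t$ has $q_f\leq h+p$. Thus Theorem~\ref{MainTheorem} follows from the inequality
\begin{equation}\label{Goal}
4p\leq m+b+2.
\end{equation}

\subsection*{Exponents}

Let $L$ be a local system of rank $r$ with finite monodromy on an open subset of a smooth projective curve $T$ of genus $\gamma$. Let $\mathcal E$ be the extension of the associated flat bundle to $T$ whose residues have eigenvalues in $[0,1)$. We call these eigenvalues the \emph{exponents} of $L$. Let $n$ be the number of nonzero exponents at all points, counted with multiplicity, and let $a$ be their sum. Then $\deg\mathcal E=-a$.

Global sections of $\mathcal E$ give holomorphic functions on a compact cover of $T$, so they are flat. If $L$ has no invariants, its intersection cohomology $IH^1(T,L)$ therefore satisfies the Chevalley--Weil formulas
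\begin{equation}\label{ChevalleyWeil}
\dim IH^1=r(2\gamma-2)+n,\qquad h^{0,1}=h^1(\mathcal E)=r(\gamma-1)+a.
\end{equation}

\subsection*{Middle Convolution}

Let $\Sigma\subset\mathbb A^1$ be the union of $x(F)$ and the critical values of $x$, and put $U=\mathbb A^1\setminus\Sigma$. Let $\eta$ be the rank one local system on $x^{-1}(U)$ defined by $\sqrt\varphi$. Then $N=x_*\eta$ has rank $m$, finite monodromy, and local monodromy $-1$ at infinity. We fix a decomposition $N=\bigoplus M$ into irreducible complex local systems. Sums over $M$ are always taken with multiplicity.

Let $\chi_t$ be the rank one local system defined by $\sqrt{x-t}$. Then
\[H^1(C_t,\mathbb C)^-=\bigoplus_M V_M,\qquad V_M=IH^1(\mathbb P^1,M\otimes\chi_t),\]
compatibly with Hodge decompositions. As $t$ varies in $U$, the spaces $V_M$ form a local system, the quadratic middle convolution of $M$. We use the following theorem of Katz~\cite[Sections 2.8 and 2.9]{Katz}; see also~\cite{DettweilerReiter}.

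\begin{thm}[\cite{Katz}]\label{KatzTheorem}
If $M$ is irreducible and nonconstant, then $V_M$ is zero or irreducible.
\end{thm}

Write $r=r(M)$ for the rank of $M$. Write $n=n(M)$ for the number of its nonzero exponents \emph{at the points of $\Sigma$}, and $a=a(M)$ for their sum. The local system $M\otimes\chi_t$ is unramified at infinity and has $r$ exponents $1/2$ at $t$. By (\ref{ChevalleyWeil}),
\begin{equation}\label{HodgeNumbers}
\rk V_M=n-r,\qquad h^{0,1}(V_M)=a-\frac r2.
\end{equation}

\begin{defi}
We say that $M$ is \emph{isotrivial} if $V_M$ is nonzero and has finite monodromy. The Hodge decomposition of $V_M$ is then flat, so $V_M$ has only one Hodge type by Theorem~\ref{KatzTheorem}. We call $M$ \emph{positive} if this type is $(1,0)$, and \emph{negative} if it is $(0,1)$.
\end{defi}

A positive $M$ has $a=r/2$. Complex conjugation exchanges positive and negative summands. By Theorem~\ref{KatzTheorem},
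\begin{equation}\label{FormulaP}
p=\sum_{M\text{ positive}}\rk V_M=\frac12\sum_{M\text{ isotrivial}}\rk V_M.
\end{equation}

Finally, $M$ is defined over a cyclotomic field. For $\sigma\in\widehat{\mathbb Z}^*$, the exponents of the Galois conjugate $M^\sigma$ are those of $M$ multiplied by $\sigma$ in $\mathbb Q/\mathbb Z$, and $V_{M^\sigma}=(V_M)^\sigma$. Hence \emph{all Galois conjugates of an isotrivial $M$ are isotrivial}.

\section{Finite Monodromy}\label{SectionFinite}

In this section $M$ may be any irreducible local system on $U$ with finite monodromy and with local monodromy $-1$ at infinity. Its exponents are understood to be those at the points of $\Sigma$.

\begin{prop}\label{PropRanks}
Let $M$ be positive. Then all its exponents are smaller than $1/2$, and one of the following holds.\\
(a) $\rk V_M=r$.\\
(b) All nonzero exponents are $1/3$, and $\rk V_M=r/2$.\\
(c) $r=1$, the nonzero exponents are $1/6,1/6,1/6$, and $\rk V_M=2$.\\
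Moreover, if all nonzero exponents belong to $\{1/6,1/3\}$ and we are not in case (b), then the local monodromy at some point of $\Sigma$ is a nontrivial scalar.
\end{prop}

We call $M$ \emph{exceptional} if $M$ or $\overline M$ is as in (c). The proof rests on two lemmas and a theorem of Blichfeldt.

\begin{lmm}\label{LemmaPositive}
If $M$ is positive, then its exponents are smaller than $1/2$ and its monodromy representation is primitive.
\end{lmm}

\begin{proof}
Suppose that $c>0$ exponents at a point $e\in\Sigma$ are at least $1/2$. The local system $M\otimes\chi_e$ is unramified at infinity, and the sum of its exponents is $a+r/2-c=r-c$. Its canonical extension has Euler characteristic $c$, so it has a nonzero section. This section is flat. By irreducibility $M\cong\chi_e$, and then $V_M=0$, a contradiction.

If $M$ is imprimitive, then $M=\nu_*M_1$ for a cover $\nu:T\to\mathbb P^1$ of degree $k\geq2$ which is \'etale over $U$. Let $r_1$ be the rank of $M_1$ and $\gamma$ the genus of $T$. We have $V_M=IH^1(T,M_1\otimes\nu^*\chi_t)$, so (\ref{ChevalleyWeil}) gives
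\[0=h^{0,1}(V_M)=r_1(\gamma-1)+\frac{kr_1}{2}+a_1,\]
where $a_1\geq0$ is the sum of the exponents away from $\nu^{-1}(t)$. This forces $\gamma=0$, $k=2$ and $a_1=0$. The first formula in (\ref{ChevalleyWeil}) now gives $V_M=0$, again a contradiction.
\end{proof}

By the two \emph{halves} of $\mathbb Q/\mathbb Z$ we mean the open intervals $(0,1/2)$ and $(1/2,1)$.

\begin{lmm}\label{LemmaHalves}
Let $A\subset\mathbb Q/\mathbb Z$ be a finite set such that $\sigma A$ is contained in one half for every $\sigma\in\widehat{\mathbb Z}^*$. Then either all elements of $A$ have order divisible by $4$, or $A\subset\{\beta,\frac12-\beta\}$ for some $\beta$ of odd order.
\end{lmm}

\begin{proof}
If the order of $\alpha\in A$ is divisible by $4$, there is a $\sigma$ with $\sigma\alpha=\alpha+\frac12$ which fixes every element whose order is not divisible by $4$. So $A$ cannot contain elements of both kinds.

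Suppose that no order is divisible by $4$. The elements $\sigma\alpha$ and $\sigma(\frac12-\alpha)=\frac12-\sigma\alpha$ always lie in the same half. Replacing some elements $\alpha$ by $\frac12-\alpha$, we may assume that all orders are odd. Multiplication by $2^j$ on $A$ is then induced by some $\sigma$. Hence $2^jA$ lies in one half for every $j\geq0$. All elements of $A$ thus have the same binary expansion, and they coincide.
\end{proof}

\begin{thm}[Blichfeldt~\cite{Blichfeldt}]\label{BlichfeldtTheorem}
Let $G\subset GL_r(\mathbb C)$ be a finite primitive irreducible group. If an element of $G$ has an eigenvalue $\lambda$ such that all its eigenvalues lie within angle at most $\pi/3$ of $\lambda$, then this element is a scalar.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{PropRanks}]
Let $\alpha_1,\dots,\alpha_n$ be the nonzero exponents, and let $\|\cdot\|$ be the distance to the nearest integer. Every $M^\sigma$ is positive or negative. By Lemma~\ref{LemmaPositive} and (\ref{HodgeNumbers}), the $\sigma\alpha_i$ lie in one half, and
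\begin{equation}\label{ConstantSum}
\sum_i\|\sigma\alpha_i\|=\frac r2\qquad\text{for every }\sigma.
\end{equation}
We go through the cases of Lemma~\ref{LemmaHalves}.

Suppose that all orders are divisible by $4$. The Galois orbit of each $\alpha_i$ is then stable under $\alpha\mapsto\frac12-\alpha$, so the average of $\|\sigma\alpha_i\|$ over $\sigma$ is $1/4$. Averaging (\ref{ConstantSum}) gives $n=2r$, which is (a).

Otherwise the exponents are $\beta$ and $\frac12-\beta$, with multiplicities $n'$ and $n''$, and $\beta$ has odd order. Equation (\ref{ConstantSum}) reads
\[(n'-n'')\|\sigma\beta\|+\frac{n''}{2}=\frac r2.\]
If the order of $\beta$ is at least $5$, then $\|\sigma\beta\|$ takes at least two values. So $n'=n''=r$, which is again (a).

It remains to treat the case where the nonzero exponents belong to $\{1/6,1/3\}$. Let $c$ be the number of points at which $1/6$ occurs. By Lemma~\ref{LemmaPositive} and Theorem~\ref{BlichfeldtTheorem}, the local monodromy at each of them is scalar. Since $a=r/2$, the other points carry $(3-c)r/2$ exponents equal to $1/3$ in total.

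If $c=0$ we get (b), and if $c=1$ we get (a). If $c=3$, all local monodromies are scalar, so $r=1$ and we get (c). If $c=2$, the local monodromies at the other points have a common fixed space of positive codimension at most $r/2$. This space is invariant under the whole monodromy group, which contradicts irreducibility. The last assertion follows because $c\geq1$ outside case (b).
\end{proof}

\section{The Bound on the Fixed Part}\label{SectionBound}

We prove (\ref{Goal}). The argument is geometric when $N$ has no exceptional summand. When it has one, the summands of $N$ have a symmetry of order $3$ and we count them directly.

\subsection*{Without Exceptional Summands}

As $m+b$ is even and positive, a failure of (\ref{Goal}) means that
\begin{equation}\label{Failure}
4p\geq m+b+4,\qquad\text{and in particular }p\geq2.
\end{equation}

\begin{lmm}\label{LemmaWedge}
If (\ref{Failure}) holds, then $p\leq h+1$.
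\end{lmm}

\begin{proof}
Choose a finite cover $B$ of the $t$-line on which the part with finite monodromy becomes constant. Let $S$ be a smooth projective model of the double cover (\ref{Equation}) of $D\times B$ on which the covering involution $\iota$ acts. The space $W$ of anti-invariant holomorphic $1$-forms on $S$ has dimension $p$, and it restricts injectively to $H^0(K_C)$ for a general fiber $C$.

Suppose first that $W$ generates a subsheaf $\mathcal V\subset\Omega_S|_C$ of rank $2$. A general $\omega\in W$ vanishes nowhere as a section of the globally generated bundle $\mathcal V$. The map
\[W\to H^0(K_S|_C)\cong H^0(K_C),\qquad w\mapsto\omega\wedge w,\]
therefore has kernel $\mathbb C\omega$. Its image is $\iota$-invariant, so it lies in $H^0(K_D)$. This gives $p-1\leq h$.

We show that the other case cannot occur. If all wedge products in $W$ vanish, the Castelnuovo--de Franchis theorem gives a fibration $S\to T$ with $W\subset H^0(K_T)$. The involution $\iota$ descends to a nontrivial involution of $T$. Let $T'$ be the quotient, $\tau$ its genus, and $\Delta\subset T'$ the branch locus, of cardinality $\delta$. Then
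\[p\leq\tau-1+\delta/2.\]
The map $C_t\to T$ has degree $k\geq2$, since the family is not isotrivial. It induces a map $\psi_t:D\to T'$ of degree $k$, and $C_t$ is the normalization of $D\times_{T'}T$. The $m+b$ branch points of $C_t\to D$ are the points of $\psi_t^{-1}(\Delta)$ with odd ramification index.

Some of these points move. So for general $t$ the derivative of $\psi_t$ is a nonzero section of the pull-back of the tangent bundle of $T'$, which has degree $k(2-2\tau)$. At a point of $\psi_t^{-1}(\Delta)$ with ramification index $\nu$, it vanishes to order at least $\nu-1$. Summing over these points,
\[\frac{k\delta-(m+b)}{2}\leq\sum(\nu-1)\leq k(2-2\tau).\]
Thus $\tau\leq1$ and $m+b\geq k(\delta+4\tau-4)$.

If $\tau=1$, then $m+b\geq2\delta\geq4p$, contrary to (\ref{Failure}). If $\tau=0$, then $m+b\geq k(\delta-4)\geq k(2p-2)$. By (\ref{Failure}), we must have $k=2$ and $m+b=2\delta-8$. So the double covers $\psi_t$ have four branch points independent of $t$, and $h\geq1$. For $h\geq2$ there are only finitely many such maps $D\to\mathbb P^1$, so $\psi_t$ cannot vary. For $h=1$ they differ by automorphisms of $D$, so $C_t$ is isotrivial. Both conclusions are absurd.
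\end{proof}

Fix a general $t$. Let $\mathcal L$ be the anti-invariant part of the direct image of $\mathcal O_{C_t}$ on $D$, and put
\[E=\mathcal L(P_t),\qquad \deg E=\frac{m-b}{2}.\]
We have $x_*\mathcal L=\bigoplus\mathcal E_M$, where $\mathcal E_M$ is the canonical extension of $M\otimes\chi_t$. If $M$ is positive, then $\mathcal E_M$ has no cohomology, so it is $\mathcal O(-1)^{r(M)}$. Hence
\[\mathcal F=\bigoplus_{M\text{ positive}}\mathcal E_M(t)\subset x_*E\]
is a trivial bundle. If no summand is exceptional, then (\ref{FormulaP}) and Proposition~\ref{PropRanks} give
\begin{equation}\label{Sections}
p\leq\rk\mathcal F\leq h^0(E).
\end{equation}

\begin{prop}\label{PropOrdinary}
If $N$ has no exceptional summand, then (\ref{Goal}) holds.
\end{prop}

\begin{proof}
Assume (\ref{Failure}).

\emph{Step 1: reduction to a case of equality.} If $E$ is special, then (\ref{Sections}) and Clifford's theorem give $2p\leq\deg E+2$. If $E$ is nonspecial, then (\ref{Sections}) and Lemma~\ref{LemmaWedge} give
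\[2p\leq h^0(E)+h+1=\deg E+2.\]
In both cases $4p\leq m-b+4$. Comparing with (\ref{Failure}), we obtain
\[b=0,\qquad m=4p-4,\qquad \deg E=2p-2,\qquad p=\rk\mathcal F=h^0(E).\]
In particular $H^0(E)=H^0(\mathcal F)$. By the equality case of Clifford's theorem, one of the following holds: $E=K_D$; or $E$ is a multiple of a hyperelliptic pencil; or $p=h+1$ and $\deg E=2h$. In each case $|E|$ has no base point. It maps $D$ to $\mathbb P^{p-1}$ either birationally onto its image, or with degree $2$ onto a rational normal curve.

\emph{Step 2: the multiplication map.} Since $b=0$, we have $E^2=\mathcal O_D(P_t)$. The pairing $(s,s')\mapsto\mathrm{Tr}_x(ss')$ is flat. It vanishes between any two positive summands, because the dual of a positive summand is negative. So the image of
\[\mu:\mathrm{Sym}^2H^0(E)\to H^0(\mathcal O_D(P_t))\]
lies in the kernel of the trace. On the two-dimensional space $x^*H^0(\mathcal O_{\mathbb P^1}(t))$ the trace is multiplication by $m$. Hence
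\begin{equation}\label{Corank}
\mathrm{Im}\,\mu\cap x^*H^0(\mathcal O_{\mathbb P^1}(t))=0,\qquad\text{and}\qquad\dim\mathrm{Coker}\,\mu\geq2.
\end{equation}

Suppose that $|E|$ is birational. A general hyperplane section consists of $2p-2$ points of $\mathbb P^{p-2}$ in linearly general position, and imposes at least $2p-3$ conditions on quadrics~\cite[Chapter III]{ACGH}. So $\rk\mu\geq p+(2p-3)=3p-3$. But $h^0(E^2)$ equals $3p-3$ if $E=K_D$, and $3p-2$ if $p=h+1$. This contradicts (\ref{Corank}).

There is therefore a map $u:D\to\mathbb P^1$ of degree $2$ with $H^0(E)=u^*H^0(\mathcal O(p-1))$. Then $\mathrm{Im}\,\mu=u^*H^0(\mathcal O(2p-2))$, and (\ref{Corank}) shows that $x$ does not factor through $u$.

\emph{Step 3: the ramification of $x$.} Let $z_0\in D$ be a ramification point of $x$, of index $\nu\geq2$, over a point $e$. Choose a local coordinate $z$ with $x-e=z^\nu$. As $b=0$, the cover $C_t\to D$ is \'etale over $z_0$, and sections of $E$ are locally power series in $z$. Near $e$, the bundle $\mathcal F$ has a basis of eigenvectors of $(x-e)\frac{d}{dx}$ whose eigenvalues are its exponents. So if $z^j$ occurs in a section of $E$, the fractional part of $j/\nu$ is an exponent of $\mathcal F$ at $e$. In particular, by Lemma~\ref{LemmaPositive},
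\begin{equation}\label{Orders}
\{j/\nu\}<1/2.
\end{equation}

Suppose that $u$ is ramified at $z_0$. The vanishing orders of $|E|$ are then $0,2,\dots,2p-2$. If $\nu\geq3$, the least even integer $j\geq\nu/2$ is smaller than $\nu$, and it is at most $m/2=2p-2$. This contradicts (\ref{Orders}). If $\nu=2$, then (\ref{Orders}) says that all sections are even in $z$. So $u$ is even, and $z\mapsto-z$ is the covering involution of $u$. Then $x$ factors through $u$, which was excluded.

Hence $u$ is unramified at $z_0$, and the vanishing orders are $0,1,\dots,p-1$. By (\ref{Orders}), $\nu\geq2p-1>m/2$, so $z_0$ is the only ramification point over $e$. As $\mathcal F$ has rank $p$, its exponents at $e$ are exactly $0,1/\nu,\dots,(p-1)/\nu$.

Let $\nu_1,\dots,\nu_c$ be the indices of all the ramification points of $x$. Since $b=0$, their images make up $\Sigma$. By (\ref{HodgeNumbers}) and (\ref{FormulaP}), $\mathcal F$ has $2p$ nonzero exponents over $\Sigma$, with sum $p/2$. Therefore
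\[c(p-1)=2p,\qquad\sum_i\frac1{\nu_i}=\frac1{p-1},\qquad 2p-1\leq\nu_i\leq4p-4.\]
The first equation leaves two cases.

If $(p,c)=(2,4)$, then $m=4$ and all $\nu_i$ equal $4$, so $h=3$. Then $E^2=u^*\mathcal O(2)$ has three sections and $\mu$ is surjective, contrary to (\ref{Corank}).

If $(p,c)=(3,3)$, then $5\leq\nu_i\leq8$ and $\sum1/\nu_i=1/2$, so all $\nu_i$ equal $6$. The ramification divisor of $x$ then has odd degree $15$, contrary to the Riemann--Hurwitz formula.
\end{proof}

\subsection*{With an Exceptional Summand}

Suppose now that $N$ has a summand $M_0$ of rank one whose nonzero exponents are $1/6$ at the three points of a set $\Theta\subset\Sigma$. By Frobenius reciprocity, the rank one summands of $N$ are the local systems $M$ with $x^*M\cong\eta$, each with multiplicity one. The character $\theta=M_0^2$ has order $3$, with exponents $1/3$ on $\Theta$, and $x^*\theta$ is trivial. It follows that $3$ divides $m$ and that $N\otimes\theta\cong N$.

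Define the \emph{contribution} of a summand $M$ to be $\rk V_M$ if $M$ is isotrivial, and $0$ otherwise. The contributions add up to $2p$. Let $\mathcal S$ be the set of rank one summands whose order divides $6$. It is stable under $\otimes\,\theta$ and contains all exceptional summands.

\begin{lmm}\label{LemmaOrbits}
The summands outside $\mathcal S$ contribute at most $(m-|\mathcal S|)/3$ in total.
\end{lmm}

\begin{proof}
We first observe that if $M$ is positive, then $M\theta$ is not isotrivial. Indeed, its $3r$ exponents on $\Theta$ are $\alpha+1/3$, where $\alpha<1/2$ runs over those of $M$. So $a(M\theta)=3r/2$, and $M\theta$ is not positive. If it were negative, all these $\alpha$ would exceed $1/6$, which contradicts $a(M)=r/2$. By conjugation, if $M$ is negative, then $M\theta^{-1}$ is not isotrivial.

In particular, an isotrivial $M$ is not isomorphic to $M\theta$. It suffices to show that a triple $M,M\theta,M\theta^2$ outside $\mathcal S$ contributes at most $r$. This is clear from Proposition~\ref{PropRanks} if at most one member is isotrivial.

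Otherwise we may name the members so that $M$ and $M\theta^{-1}$ are isotrivial. By the observation, $M$ is positive, $M\theta^{-1}$ is negative, and $M\theta$ is not isotrivial. The same reasoning applies to $M^\sigma$ for $\sigma\equiv1\pmod3$. Hence $M^\sigma$ is positive exactly when $\sigma\equiv1\pmod3$. Lemma~\ref{LemmaHalves}, applied to the nonzero exponents of $M$ together with $1/3$, shows that these exponents belong to $\{1/6,1/3\}$. Since $M\notin\mathcal S$, we have $r\geq2$.

At a point of $\Sigma\setminus\Theta$, the positive system $M$ and the negative system $M\theta^{-1}$ have the same exponents, so these are zero. The monodromy group of $M$ is thus generated by three local monodromies with product $-1$. None of them is scalar, since otherwise the group would be abelian. By Proposition~\ref{PropRanks}, $\rk V_M=r/2$. The same argument applies to the complex conjugate of $M\theta^{-1}$. So the triple contributes $r$.
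\end{proof}

\begin{lmm}\label{LemmaSextic}
The summands in $\mathcal S$ contribute $4$ if $|\mathcal S|=3$, and at most $|\mathcal S|/2+1$ otherwise.
\end{lmm}

\begin{proof}
Let $K_2$ and $K_3$ be the groups of rank one local systems on $U$, killed by $2$ and by $3$ respectively, whose pull-back by $x$ is trivial. The elements of $\mathcal S$ are the products $\psi\beta$ with $\psi\in M_0^3K_2$ and $\beta\in K_3$. Let $c_0$ be their total contribution.

Up to conjugation, an isotrivial element of $\mathcal S$ has nonzero exponents $(1/6,1/3)$ or $(1/6,1/6,1/6)$. Here and below we count only ramification points in $\mathbb A^1$. In the first case the element contributes $1$, its cubic part $\beta$ is ramified at two points, and its quadratic part $\psi$ at one of these two. In the second case it contributes $2$, and $\beta$ and $\psi$ are ramified at the same three points.

So each nontrivial $\beta$ accounts for at most $2$, and $c_0\leq2(|K_3|-1)$. This proves the lemma if $|K_2|\geq4$, and also if $|K_2|=2$ and $|K_3|=3$.

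A $\psi$ ramified at three points accounts for at most $4$. If $|K_2|=1$, we thus have $c_0=4$. This proves the lemma in that case, since then $|\mathcal S|=3$ or $|\mathcal S|\geq9$.

A $\psi$ ramified at a single point $e$ accounts for at most $2j$, where $j$ is the number of points $e'$ such that some $\beta\in K_3$ is ramified exactly at $e$ and $e'$. Such characters for different $e'$ are independent, so $3^j\leq|K_3|$. In the remaining case $|K_2|=2$, $|K_3|\geq9$, we get
\[c_0\leq4+2\log_3|K_3|\leq|K_3|+1=|\mathcal S|/2+1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
We must prove (\ref{Goal}). By Proposition~\ref{PropOrdinary}, we may assume that there is a summand $M_0$ as above. If $|\mathcal S|>3$, then Lemmas~\ref{LemmaOrbits} and~\ref{LemmaSextic} give $2p\leq m/2+1$, as required.

If $|\mathcal S|=3$, they give $2p\leq3+m/3$. This implies (\ref{Goal}) for $m\geq12$. It also does for $m=6$, because $p$ is an integer.

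For $m=3$ or $m=9$, each point of $\Theta$ has a preimage in $D$ with odd ramification index. The local system $\eta\cong x^*M_0$ is ramified at such a preimage, so $b\geq3$. Then $4p\leq6+2m/3\leq m+5\leq m+b+2$.
\end{proof}

\section{Examples}\label{SectionExamples}

Let $d\geq3$ be odd. Let $D$ be the Fermat curve $w^d=x^d-1$, and take $\varphi=w$. Then $m=b=d$ and $g=2h-1+d$. The curve $C_t$ covers the hyperelliptic curve $v^2=(x^d-1)(x-t)$, so the family is not isotrivial.

The local system $N$ has a rank one summand $M$ with exponent $1/(2d)$ at each $d$-th root of unity. By (\ref{HodgeNumbers}), $V_M$ has rank $d-1$ and is of type $(1,0)$. It is therefore a flat unitary summand of the Hodge bundle.

\begin{prop}
The bound of Theorem~\ref{MainTheorem} is attained. It becomes false if $q_f$ is replaced by $u_f$, and the difference $u_f-(g/2+1)$ is unbounded on fibrations of twist type.
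\end{prop}

\begin{proof}
For $d=3$, the local system $V_M\oplus\overline{V_M}$ is defined over $\mathbb Q$, preserves a lattice and is unitary. So it has finite monodromy. After a base change, $g=4$ and $q_f=3$. These are the invariants of Pirola's example~\cite{Pirola}, and the family itself is the genus $4$ cyclic cover studied in~\cite{FMZ}.

For any $d$, after semistable reduction we have $u_f\geq h+d-1$, while $g/2+1=h+(d+1)/2$. The difference is at least $(d-3)/2$.
\end{proof}

For $d\geq5$, Proposition~\ref{PropRanks} shows that $V_M$ has infinite monodromy. So Theorem~\ref{MainTheorem} cannot be proved by an argument that uses only the flatness of the fixed part.

\begin{thebibliography}{99}

\bibitem{AlbanoPirola} A. Albano, G. P. Pirola, \emph{Dihedral monodromy and Xiao fibrations}, Ann. Mat. Pura Appl. 195 (2016).

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.

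\bibitem{BGN} M. \'A. Barja, V. Gonz\'alez-Alonso, J. C. Naranjo, \emph{Xiao's conjecture for general fibred surfaces}, J. Reine Angew. Math. 739 (2018).

\bibitem{BeukersHeckman} F. Beukers, G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).

\bibitem{Blichfeldt} H. F. Blichfeldt, \emph{Finite Collineation Groups}, University of Chicago Press, 1917.

\bibitem{Cai} J.-X. Cai, \emph{Irregularity of certain algebraic fiber spaces}, Manuscripta Math. 95 (1998).

\bibitem{CD} F. Catanese, M. Dettweiler, \emph{Answer to a question by Fujita on variation of Hodge structures}, Adv. Stud. Pure Math. 74 (2017).

\bibitem{DettweilerReiter} M. Dettweiler, S. Reiter, \emph{An algorithm of Katz and its application to the inverse Galois problem}, J. Symbolic Comput. 30 (2000).

\bibitem{FNP} F. Favale, J. C. Naranjo, G. P. Pirola, \emph{On the Xiao conjecture for plane curves}, Geom. Dedicata 195 (2018).

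\bibitem{FMZ} G. Forni, C. Matheus, A. Zorich, \emph{Square-tiled cyclic covers}, J. Mod. Dyn. 5 (2011).

\bibitem{GST} V. Gonz\'alez-Alonso, L. Stoppino, S. Torelli, \emph{On the rank of the flat unitary summand of the Hodge bundle}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{Katz} N. M. Katz, \emph{Rigid Local Systems}, Annals of Mathematics Studies 139, Princeton University Press, 1996.

\bibitem{Pirola} G. P. Pirola, \emph{On a conjecture of Xiao}, J. Reine Angew. Math. 431 (1992).

\bibitem{XiaoSlope} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987).

\bibitem{XiaoPencil} G. Xiao, \emph{Irregularity of surfaces with a linear pencil}, Duke Math. J. 55 (1987).

\end{thebibliography}

\end{document}
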